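# Exact critical line and crossover function of the SIR model on one dimensional small world networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the critical behavior of the Susceptible-Infected-Refractory (SIR) model on one dimensional Watts–Strogatz networks, for every connectivity $2k\ge4$ and every rewiring probability $p>0$. The critical point $\lambda_c$ is the root of an algebraic equation, and $1-\lambda_c\sim(4kp)^{2/[k(k+1)]}$ as $p\to0$. We prove that the spreading exponents are $\delta=1$, $\theta=0$ and $\nu_\parallel=1$, as simulations had indicated, and we determine their amplitudes. The mean field scaling form of the survival probability holds uniformly in $p$ once $pt$ is large. We also derive the exact time-dependent crossover function from one dimensional to mean field behavior. At the critical point and for small $p$, it describes the survival probability at all times with vanishing relative error.

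## 1 Introduction

Transitions into absorbing states fall into a small number of universality classes [1]. Epidemics with permanent immunity belong to the dynamical percolation (DyP) class, whose basic example is the SIR model [2]. On a one dimensional lattice this model has no transition at any infection probability $\lambda<1$. A few long range links are enough to create one.

Saif, Shukri and Al-makhedhi [3] simulated the SIR model on Watts–Strogatz (WS) networks [4] with $k=3$ and $10^{-4}\le p\le1$. They found exponents close to the mean field DyP values and argued that these hold for every $p>0$. They fitted the critical line by $\lambda_c\approx0.12-0.065\ln p$ and estimated the position of the crossover by comparing two length scales.

Exact results mostly concern a simpler network, in which shortcuts are placed independently of the lattice links. Moore and Newman [5] found its bond percolation threshold for $k=1,2$ and its static exponents. Cohen et al. [6] obtained its static scaling behavior at small shortcut density for $k=1$, and Becchetti et al. [7] proved the $k=1$ threshold rigorously. Ball and Neal [8] proved a threshold theorem for the related great circle model. Hastings [9] gave a scaling theory of small world crossovers. True rewiring correlates each shortcut with a missing lattice link, which makes the model harder [6]. For the rewired network, Alimohammadi, Işık and Saberi [10] identified the local limit and applied it to the size of the giant cluster. To our knowledge, neither its critical line nor its critical dynamics has been derived.

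In this work we obtain the critical line for all $k\ge2$ and $p>0$ (Theorem 1), the critical dynamics (Theorem 2) and the crossover function (Theorem 3). The reduction to a tree of local clusters follows [5, 8, 10], and the picture of branching fronts appears for shortest paths in [11]. For a fixed critical branching process the $1/t$ survival law is classical [12], as is its near-critical form for Galton–Watson processes [13]. Here the process itself degenerates as $p\to0$, so we prove estimates that are uniform in $p$.

## 2 Model and Methods

Place $N$ sites on a ring and join $x$ to $x+1,\dots,x+k$, with $k\ge2$ fixed. Each link is rewired independently with probability $p$. A rewired link keeps its left end with probability $\alpha$ and its right end otherwise. We call the kept end its *anchor*. The other end moves to a uniformly chosen site, its *target*. Loops and repeated links are allowed. The original WS rule is $\alpha=1$, and we allow any fixed $\alpha\in[0,1]$.

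The epidemic starts from one random seed. An infected site infects each susceptible neighbor with probability $\lambda$ and is refractory at the next step. Equivalently, each link is open with probability $\lambda$, and the sites infected at time $t$ are those at open distance $t$ from the seed [2]. Probabilities refer to both the network and the epidemic.

Call a lattice link *intact* if it is open and not rewired, and *broken* otherwise. Call an open rewired link a *shortcut*. Put

$$q=1-\lambda(1-p),\qquad K=\frac{k(k+1)}2,\qquad \varepsilon=q^K,\qquad \mu=k\lambda p. \tag{1}$$

Thus $q$ is the probability that a link is broken. Unless stated otherwise, the positive constants $c,C$ depend only on $k$, and $\asymp$ means equality up to such constants.

**The regular chain.** On the infinite chain, let $\mathcal C$ be the *local cluster* of $0$, formed by intact links. Let $\ell(x)$ be the distance from $0$ to $x$ in it. Subscripts on $\ell$ denote deleted links. For a link $e\ni x$, let $\omega(e,x)$ equal $\alpha/k$ if $x$ is its left end and $(1-\alpha)/k$ otherwise. These weights sum to one at each site. Define

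$$
\begin{aligned}
\chi_0(z)&=\sum_x \mathbb E\,z^{1+\ell(x)},\\
\chi_1(z)&=\sum_x\sum_{e\ni0}\omega(e,0)\,\mathbb E\,z^{1+\ell_e(x)},\\
\chi_2(z)&=\sum_x\sum_{e\ni0}\ \sum_{e'\ni x,\ e'\ne e}\omega(e,0)\,\omega(e',x)\,\mathbb E\,z^{1+\ell_{e,e'}(x)},
\end{aligned}\tag{2}
$$

where disconnected pairs contribute zero. Write $\chi_i=\chi_i(1)$. These are the susceptibilities of the chain with zero, one and two links deleted.

The gap between two consecutive sites is crossed by $K$ links. It is a *cut* if all of them are broken, which has probability $\varepsilon$. Let $W\supset\mathcal C$ be the interval of sites between the nearest cuts on either side of $0$. Then $\chi_2\le\chi_1\le\chi_0\le\mathbb E|W|$.

**Lemma 1.**

(a) Each $\chi_i$ is a nonincreasing rational function of $q$, given by a finite transfer matrix.

(b) As $q\to0$, each of $\chi_0,\chi_1,\chi_2,\mathbb E|W|$ equals $(2/\varepsilon)(1+O(q^2))$.

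(c) For all $0<q\le1$, we have $\chi_i\asymp1/\varepsilon$ and $\mathbb E\,e^{c\varepsilon|W|}\le C$.

*Proof.* (a) Monotonicity is clear. Scan the chain from left to right, adding one site and its $k$ backward links at each step. Record which of the last $k$ sites are connected by the links scanned so far. This gives a Markov chain on partitions, with transition probabilities polynomial in $q$.

To test whether two sites are connected, mark their classes when they are added. Stop with success when the marks merge, and with failure when a marked class has no member among the last $k$ sites. In any $k$ steps all new links are broken with probability $q^{k^2}$, which resets the partition and removes all marks. Hence the stationary law and the success probabilities are unique solutions of finite linear systems. The sum over the separation is a convergent geometric series in the one-mark matrix. Deleting $e$ and $e'$ changes at most two steps, each within $k$ of an endpoint. This proves (a).

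(b) Let $E_i$ be events of the form "all links in a given set are broken". The inequalities of Harris and Janson [14] state that

$$\prod_i(1-\mathbb P(E_i))\le\mathbb P(\text{no }E_i\text{ occurs})\le\exp\Big[-\sum_i\mathbb P(E_i)+\sum_{\{i,j\}}\mathbb P(E_i\cap E_j)\Big],$$

where the last sum is over pairs that share a link. Two distinct gaps are crossed by at least $K+k$ links in total, and share links only if they are less than $k$ apart. Therefore

$$\mathbb P(\text{no cut in }x\text{ consecutive gaps})=\exp[-x\varepsilon(1+O(q^2))]. \tag{3}$$

Summing over $x$ gives the claim for $\mathbb E|W|$. It remains to bound $\chi_2$ from below.

Fix $x>2k$ and delete $e\ni0$ and $e'\ni x$. A *group* is a finite nonempty set of gaps in which consecutive members are at most $k$ apart. Its *boundary* consists of the links that cross an odd number of its gaps. The group *occurs* if all its boundary links other than $e,e'$ are broken.

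Color the sites with two colors, changing color at each of the $n$ gaps of a group. The boundary contains exactly $n$ links of length one.

- If $n$ is odd, the colors at $\pm\infty$ differ. Each residue class modulo $j$ then contributes a boundary link of length $j$, so the boundary has at least $K+n-1$ links.
- If $n$ is even, one color occupies a finite set. There are then at least two boundary links of each length, and at least $n+2$ in total.

At most $k^{n-1}$ groups of size $n$ have a given first gap. Call a group *near* if its first gap lies within $k(n+1)$ of $0$ or $x$. This includes every group that straddles $0$ or $x$, and every group whose boundary contains $e$ or $e'$. A near group occurs with probability at most $q^n$ if $n\ge2$, and at most $q^{K-1}\le q^2$ if $n=1$. These probabilities sum to $O(q^2)$. For the other odd groups that start between $0$ and $x$, the probabilities sum to at most

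$$x\sum_{n\text{ odd}}k^{n-1}q^{K+n-1}=\frac{x\varepsilon}{1-k^2q^2}.$$

Now take the gaps with exactly one side in the cluster of $0$, and split them into maximal groups. No link crosses two of these groups, so each of them occurs. If $x$ is outside the cluster, an odd number of these gaps lie between $0$ and $x$. Then one of the groups counted above occurs. Harris's inequality gives

$$\mathbb P(\ell_{e,e'}(x)<\infty)\ge(1-O(q^2))\exp[-x\varepsilon(1+O(q^2))].$$

The same holds for negative $x$, and summing proves (b).

(c) Cuts at gaps spaced $k$ apart are independent, which gives the exponential moment and the upper bounds. The lower bounds follow from (b) for small $q$. For other $q$, the term $x=0$ gives $\chi_2\ge1/2$. ∎

At $p=0$ the mean outbreak size is therefore asymptotic to $2(1-\lambda)^{-K}$. The exponent $2k$ proposed in [3] agrees with $K$ only for $k=3$, the value simulated there.

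**The tree of local clusters.** We define a branching process with two types. A cluster of type 1 is a copy of $\mathcal C$ rooted at $0$. For type 2, we first delete a link $e\ni0$ chosen with probability $\omega(e,0)$. This is the link that was rewired toward the parent.

Every shortcut anchored in a cluster produces a child of type 1. Every site of the cluster also produces a Poisson$(\mu)$ number of children of type 2. The root of a child attached at $x$ is infected one step after $x$. The tree starts from a cluster of type 1. For $\alpha=1$ it is the percolated form of the local limit in [10].

**Lemma 2.** Suppose $p=O(\varepsilon)$ and $N\varepsilon\to\infty$, as holds for fixed $\lambda$ and $p>0$. Any fixed number of generations of local clusters around the seed can be coupled to agree with the tree, with probability tending to one. Two independent seeds give independent trees.

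*Proof.* Explore one cluster at a time. Reveal the links meeting its interval $W$, the targets of its shortcuts, and the shortcuts that end in it. By Lemma 1(c), we may stop after $L$ clusters and $L/\varepsilon$ sites, at a cost in probability that vanishes as $L\to\infty$. Constants below may depend on $L$.

Each new root is uniform up to an error $O(1/N\varepsilon)$ in total variation. Its interval therefore meets an earlier one with probability $O(1/N\varepsilon)$. The number of shortcuts entering a cluster $\mathcal C$ from unexplored links is binomial, with $kN-O(1/\varepsilon)$ trials and success probability $(1+o(1))\lambda p|\mathcal C|/N$. It is asymptotically Poisson$(\mu|\mathcal C|)$, and the vacated links are distributed according to $\omega$. An already revealed shortcut hits a given cluster with probability $O(1/N\varepsilon)$.

Finally, knowing that a link does not point into the explored set changes its law by $O(p/N\varepsilon)$. Summed over the $O(1/\varepsilon)$ revealed links, this is again $O(1/N\varepsilon)$. All errors vanish. ∎

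A link $e'\ni x$ is a shortcut anchored at $x$ with probability $\mu\,\omega(e',x)$, and it is then absent from the chain. Weight each child by $z$ raised to the delay between the infections of the two roots. By translation invariance, the mean offspring matrix and its eigenvalues are

$$m(z)=\mu\begin{pmatrix}\chi_1(z)&\chi_0(z)\\ \chi_2(z)&\chi_1(z)\end{pmatrix},\qquad R_\pm(z)=\mu\Big[\chi_1(z)\pm\sqrt{\chi_0(z)\chi_2(z)}\Big]. \tag{4}$$

Put $R=R_+(1)$. Let $P_\infty$ be the probability that the tree is infinite, and let $\rho$ be the final density of refractory sites on the finite network.

**Theorem 1.** For every $0<p\le1$, the equation

$$R=k\lambda p\left(\chi_1+\sqrt{\chi_0\chi_2}\right)=1 \tag{5}$$

has a unique root $\lambda_c\in(0,1)$. It is an algebraic function of $p$, and $\partial_\lambda R>0$ there. We have $P_\infty>0$ exactly when $\lambda>\lambda_c$. As $N\to\infty$, the density $\rho$ converges in law to a variable that equals $P_\infty$ with probability $P_\infty$ and is zero otherwise. In particular $\langle\rho\rangle\to P_\infty^2$.

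*Proof.* By Lemma 1, $R/\lambda$ is positive, smooth, algebraic and nondecreasing in $\lambda$. Hence $\partial_\lambda R>0$, and $R\to0$ as $\lambda\to0$.

At $\lambda=1$, the $k$ links going right from the rightmost site of $\mathcal C$ are shortcuts. Each is anchored at that site with probability $\alpha$. The same holds on the left with $1-\alpha$. So $R\ge m_{11}(1)\ge k>1$, and the root exists. The tree survives with positive probability exactly when $R>1$ [15].

Call a component *large* if it has at least $L$ sites. By Lemma 2 and Chebyshev's inequality, the fraction of sites in large components converges in probability. Its limit decreases to $P_\infty$ as $L\to\infty$. It remains to show, for $R>1$, that almost all these sites lie in one component. We use the sprinkling method of [16].

By reflection assume $\alpha\ge1/2$. Set each shortcut aside with a small probability $\eta$, so that its link looks closed. Lemma 2 applies to the remaining graph, with a thinned tree. The survival probability of that tree tends to $P_\infty$ as $\eta\to0$.

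Call $x$ *free* if $\{x,x+1\}$ and $\{x,x+2\}$ both look closed. With high probability the large components contain at least $\kappa N$ free sites, where $\kappa>0$ does not depend on $L$. Given the remaining graph, each of these two links is independently a set-aside shortcut anchored at $x$, with probability at least some $b>0$. Its target is uniform.

First restore the links $\{x,x+1\}$. There are at most $2^{N/L}$ ways to divide the large components into two classes. A division with at least $\kappa N/3$ free sites on each side stays unjoined with probability at most $e^{-b\kappa^2N/9}$. For large $L$, with high probability no such division stays unjoined. Some component then holds at least $\kappa N/3$ free sites.

Now restore the links $\{x,x+2\}$. This component misses a given large component with probability at most $e^{-b\kappa L/3}$. Let $L\to\infty$ and then $\eta\to0$. ∎

Replacing $\chi_1$ and $\chi_2$ by $\chi_0$ in Eq. (5) gives the condition $2\mu\chi_0=1$ of [5] for added shortcuts. The two new susceptibilities carry the correlations caused by rewiring.

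## 3 Time-dependent behavior

Let $P(t)$ be the probability that some site is infected at time $t$, and let $I(t)$ be the mean number of such sites. Unless stated otherwise we take $N\to\infty$ first, so both are computed on the tree. As in [3], the exponents are defined at $\lambda_c$ by

$$P(t)\propto t^{-\delta},\qquad I(t)\propto t^{\theta},\qquad D(t)=\frac{\partial\ln P(t)}{\partial\ln\lambda}\propto t^{1/\nu_\parallel}. \tag{6}$$

For $u=(u_1,u_2)$, let $Q_i(u)$ be the expected sum of $u_ju_{j'}$ over unordered pairs of children of a type $i$ cluster, where $j,j'$ are their types. Define

$$T=\frac{R_+'(1)}{R},\qquad r=\sqrt{\frac{\chi_2}{\chi_0}},\qquad \sigma=\frac12\Big[Q_1(1,r)+\frac{Q_2(1,r)}r\Big],\qquad \Phi(y)=\frac{y}{1-e^{-y}}, \tag{7}$$

with $\Phi(0)=1$. The quantity $T$ is the mean time between generations.

**Theorem 2.**

(a) Let $\lambda$, $p$ and $t$ vary in any way such that $R\to1$, $pt\to\infty$ and $(R-1)t/T\to y\in\mathbb R$. Then $T\asymp1/p$, $\sigma\asymp1$ and

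$$P(t)\sim\frac{T}{\sigma t}\,\Phi(y). \tag{8}$$

Also, $P_\infty\sim(R-1)/\sigma$ as $R\downarrow1$, uniformly in $p$.

(b) For every fixed $p>0$, at $\lambda=\lambda_c$ and as $t\to\infty$,

$$P(t)\sim\frac{T}{\sigma t},\qquad I(t)\to\frac1{2\mu rT},\qquad D(t)\sim\frac{\lambda_c\,\partial_\lambda R}{2T}\,t. \tag{9}$$

Thus $\delta=1$, $\theta=0$ and $\nu_\parallel=1$ for every $p>0$, and $P_\infty$ vanishes linearly at $\lambda_c$.

*Proof of (a).* **Step 1: uniform bounds.** Assume $1/2\le R\le2$. Lemma 1(c) gives $\lambda p\asymp\varepsilon$. If $\lambda\le1/2$ then $q\ge1/2$, so $\lambda\ge c$. Hence in all cases

$$\varepsilon\asymp\mu\asymp p,\qquad \chi_i\asymp1/p,\qquad m_{ij}(1)\asymp1,\qquad \mathbb E\,e^{cp|W|}\le C. \tag{10}$$

Every moment of the number of children is uniformly bounded. To see this, divide the chain into blocks of length $\lceil1/p\rceil$. The number of shortcut ends in a block has bounded moments, and $W$ reaches the $j$th block with probability at most $Ce^{-c|j|}$. The Cauchy–Schwarz and Minkowski inequalities give the bound.

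By the second moment method, a cluster of either type has a child of a given type with probability at least $c$. It also has two children of type 2 with probability at least $c$, because their number is Poisson$(\mu|\mathcal C|)$. In particular $\sigma\asymp1$.

All delays are at most $|W|$, so $\chi_i'(1)\le C/p^2$. At most $2kj+1$ sites lie within distance $j$ of the root, and each has weight at most one in Eq. (2). Since $\chi_i\asymp1/p$, this gives $\chi_i'(1)\ge c/p^2$. Therefore $T\asymp1/p$. The exponential moment also gives

$$\ln R_+(e^h)=\ln R+Th+O(h^2/p^2)\qquad(|h|\le cp). \tag{11}$$

**Step 2: survival for $n$ generations.** Let $u_{n,i}$ be the probability that generation $n$ is nonempty, starting from type $i$. The Bonferroni inequalities give

$$u_{n+1}=m(1)u_n-Q(u_n)+O(|u_n|^3).$$

Expand in the eigenvectors of $m(1)$:

$$u_n=f_n\,[(1,r)+\gamma_n(1,-r)],\qquad |\gamma_n|\le1.$$

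By Step 1, $u_{n,i}\asymp f_n\asymp f_{n+1}$. Keeping one pair of children in the inclusion–exclusion bound gives $f_{n+1}\le Rf_n-cf_n^2$. Since $f_n$ is nonincreasing, this implies $f_n\le C\tau_n$, where $\tau_n=(n+1)^{-1}+|R-1|$. Indeed, if $f_n\ge2|R-1|/c$, then $1/f_j$ grows by at least $c/2$ at each earlier step.

The two coordinates of the recursion are

$$f_{n+1}=Rf_n-f_n^2\,[\sigma+O(|\gamma_n|+f_n)],\qquad \gamma_{n+1}=\frac{R_-(1)}R\,\gamma_n+O(f_n).$$

By Eq. (10), $|R_-(1)|/R\le1-c$. Hence $\gamma_n=O(\tau_n)$, and

$$\frac1{f_{n+1}}=\frac1{Rf_n}+\sigma+O(\tau_n). \tag{12}$$

If $n\to\infty$ and $n(R-1)\to y$, summing Eq. (12) gives $u_{n,1}\sim\Phi(y)/(\sigma n)$. Letting $n\to\infty$ at fixed $R>1$ gives the claim about $P_\infty$.

**Step 3: from generations to time.** Let $Z_j(h)$ be the expected sum of $e^{ht'}$ over the roots in generation $j$, where $t'$ is the infection time of the root. This is a row sum of $m(e^h)^j$. For $|h|\le cp$ the Perron vector has comparable entries, so $Z_j(h)\le CR_+(e^h)^j$.

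Fix $0<\eta<1$. Put $n_-=\lfloor(1-\eta)t/T\rfloor$, $n_+=\lceil(1+\eta)t/T\rceil$ and $h=c_1\eta p$, with $c_1$ a small constant.

If the epidemic reaches time $t$ while generation $n_-$ is empty, some earlier cluster has $t'+|\mathcal C|\ge t$. This has probability at most $Ce^{-ht}\sum_{j<n_-}Z_j(h)$. If generation $n_+$ is nonempty while the epidemic ends before $t$, some root in that generation has $t'<t$. This has probability at most $e^{ht}Z_{n_+}(-h)$.

By Eq. (11) and $n_\pm\ln R=O(1)$, both bounds are $O(pt\,e^{-c\eta^2pt})=o(1/pt)$. Therefore

$$u_{n_+,1}-o(1/pt)\le P(t)\le u_{n_-,1}+o(1/pt).$$

Apply Step 2 and let $\eta\to0$. ∎

*Proof of (b).* The first claim follows from (a). Constants may now depend on $p$.

The generating functions $\sum_tI(t)z^{t+1}$ for the two starting types form a vector $G$ with $G=(\chi_0(z),\chi_1(z))^{\mathsf T}+m(z)G$. Solving gives

$$\sum_{t\ge0}I(t)z^{t+1}=\frac{\chi_0(z)}{\Delta(z)},\qquad \Delta(z)=[1-\mu\chi_1(z)]^2-\mu^2\chi_0(z)\chi_2(z). \tag{13}$$

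For $\lambda$ near $\lambda_c$, the functions $\chi_i(z)$ are continuous in $\lambda$ and analytic in a fixed disc of radius greater than one. At $\lambda_c$ and for $|z|\le1$,

$$|1-\mu\chi_1(z)|\ge1-\mu\chi_1=\mu\sqrt{\chi_0\chi_2}\ge\mu\,|\chi_0(z)\chi_2(z)|^{1/2}.$$

The first inequality is strict for $z\ne1$, because $\chi_1(z)$ has a positive linear coefficient. So $z=1$ is the only zero of $\Delta$ in the closed unit disc. It is simple, with $-\Delta'(1)=2\mu T\sqrt{\chi_0\chi_2}$.

By Rouché's theorem, for $\lambda$ near $\lambda_c$ there is a single zero $z_\lambda$ in a slightly larger disc. It satisfies $R_+(z_\lambda)=1$, so $\ln z_\lambda\sim-(R-1)/T$. Taking the residue gives

$$I(t)=\Big[\frac1{2\mu rT}+o(1)\Big]z_\lambda^{-t}+O(e^{-ct})\qquad(\lambda\to\lambda_c). \tag{14}$$

This proves the second claim.

For $D(t)$, put $\Psi_t(v)=tP(t)$, evaluated at $\lambda=\lambda_c+v/t$. By (a), $\Psi_t(v)\to(T/\sigma)\,\Phi(v\,\partial_\lambda R/T)$. We show that $\Psi_t''$ is bounded for bounded $v$, so that first derivatives also converge.

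Reveal the lattice links and incoming shortcuts at each of the $V$ sites infected before time $t$. This history determines survival to time $t$. Its probability depends on $\lambda$ only through the factor $\lambda^X(1-\lambda)^Ye^{-kp\lambda V}$, where $X$ and $Y$ count the open and closed links revealed. At fixed $t$ these variables have all exponential moments, so we may differentiate under the sum over histories.

Let $U$ be the logarithmic derivative of this factor. Then

$$\partial_\lambda^2P=\mathbb E\big[\mathbf 1_{\text{survival}}\,(U^2+\partial_\lambda U)\big],\qquad \mathbb E\big[U^2+\partial_\lambda U\big]=0.$$

Since $\partial_\lambda U\le0$, Eq. (14) gives

$$|\partial_\lambda^2P|\le2\,\mathbb E\Big[\frac X{\lambda^2}+\frac Y{(1-\lambda)^2}\Big]\le C\,\mathbb EV=C\sum_{j<t}I(j)=O(t).$$

Hence $\Psi_t''=\partial_\lambda^2P/t=O(1)$. Finally, $D(t)=\lambda_c\,t\,\Psi_t'(0)/\Psi_t(0)$ and $\Phi'(0)=1/2$. ∎

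**Phase diagram.** At $p=1$ we have $\chi_0=\chi_1=1$ and $\chi_2=1-[\alpha^2+(1-\alpha)^2]/k$, so Eq. (5) gives

$$\lambda_c(1)=\frac1{k\,(1+\sqrt{\chi_2})}.$$

For $k=3$ this is $0.1835$ when $\alpha=1$ and $0.1743$ when $\alpha=1/2$. Ref. [3] does not specify which end of a link is kept. Its value $0.175(2)$ agrees with the symmetric rule.

As $p\to0$, the relation $\lambda_cp\asymp\varepsilon$ forces $q\to0$. Lemma 1(b) then turns Eq. (5) into $q^K=4k\lambda_cp\,(1+O(q^2))$. Since $p=O(q^3)$, we also have $q=(1-\lambda_c)(1+O(q^2))$. Solving, we obtain for every $\alpha$

$$\lambda_c=1-\zeta+\frac{\zeta^2}K+O(\zeta^3),\qquad \zeta=(4kp)^{2/[k(k+1)]}. \tag{15}$$

For $k=3$ and $p=10^{-4}$ the displayed terms give $0.692$, with $\zeta^3\approx0.03$. The value measured in [3] is $0.703(5)$.

Eq. (15) shows that the logarithmic fit of [3], which reaches $\lambda_c=1$ near $p=10^{-6}$, cannot persist at small $p$. It also replaces the estimate $\lambda_c\sim e^{-p}$ given there.

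**Crossover.** Theorem 2 covers times much larger than $1/p$. The next result covers the remaining times, and it allows $N$ to grow together with $1/p$.

**Theorem 3.** Suppose that $\lambda\to1$, $N(1-\lambda)^K\to\infty$, and

$$\frac{4kp}{(1-\lambda)^K}\to g\in[0,\infty),\qquad k(1-\lambda)^Kt\to s\in[0,\infty).$$

Then the survival probability, on the finite network or on the tree, converges to $F_g(s)=1-w(s)^2$, where

$$\frac{dw}{ds}=(1-w)\Big[1-\frac g2\,w(1+w)\Big],\qquad w(0)=0. \tag{16}$$

On the critical line $g=1$, and $w$ is given by

$$s=\frac{2w}{3(1-w)}+\frac29\ln\frac{2+w}{2(1-w)}. \tag{17}$$

At $\lambda=\lambda_c(p)$, with $N\to\infty$ taken first,

$$\sup_{t\ge0}\left|\frac{P(t)}{F_1(4k^2pt)}-1\right|\to0\qquad\text{as }p\to0. \tag{18}$$

*Proof.* The assumptions give $\varepsilon\sim(1-\lambda)^K$ and $\mu/\varepsilon\to g/4$. We first find the limit of one cluster, of either type.

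*Extent.* By Eq. (3), the two arms of $W$, multiplied by $\varepsilon$, converge to independent exponential variables of mean one. By Lemma 1(b), $\mathbb E|W\setminus\mathcal C|=O(q^2/\varepsilon)$. So the cluster fills all but a vanishing fraction of $W$.

*Speed.* Let $B$ be the number of broken or deleted links meeting $W$. We claim that

$$|x|/k\le\ell(x)\le|x|/k+4(4B+1)\qquad\text{for all }x\in\mathcal C. \tag{19}$$

The lower bound is immediate. For the upper bound, divide $W$ into the endpoints of these $B$ links and the maximal intervals of remaining sites. There are at most $4B+1$ pieces, and all links inside a piece are intact.

Consider a shortest path from $0$ to $x$ and a piece $J$ that it visits. The path cannot jump over a piece with $k$ or more sites. So its first site in $J$ is within $k$ of the point of $J$ nearest to $0$. Likewise, its last site in $J$ is within $k$ of the point of $J$ nearest to $x$. From the first visit to the last, the path therefore has at most $d_J/k+4$ sites, where $d_J$ is the length of the part of $J$ between $0$ and $x$. Summing over $J$ proves Eq. (19).

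Since $B=O(q/\varepsilon)$ in probability, $k\varepsilon\,\ell(x)-\varepsilon|x|\to0$ in probability, uniformly on $\mathcal C$.

*Children.* In the coordinate $\varepsilon x$, the children of type 2 converge to a Poisson process of intensity $g/4$.

Given the intact links, each broken link is independently a shortcut with probability $\lambda p/q\to0$. Any fixed interval in this coordinate has $(1+o(1))kq$ broken links per site, in probability. So the anchors also converge to a Poisson process of intensity $g/4$, independent of the arms. The expected number of anchors in $W\setminus\mathcal C$ is at most $2k(\lambda p/q)\,\mathbb E|W\setminus\mathcal C|=O(q)$, which is negligible.

*The limit process.* In the time variable $s=k\varepsilon t$, each cluster thus becomes a pair of independent fronts. A front dies at rate one, and at rate $g/2$ it creates two further fronts. The probability $w(s)$ that the family of one front is extinct by time $s$ satisfies

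$$w'=1-w+\frac g2(w^3-w),$$

which is Eq. (16). The seed starts two fronts.

This process does not explode, and its extinction time has no finite atoms. Up to an arbitrarily small probability, a fixed number of generations therefore decides survival at time $s$. Convergence of these generations, together with Lemma 2, proves the first claim. Partial fractions give Eq. (17).

*Uniformity in time.* Take any sequence with $p\to0$ and $\lambda=\lambda_c$. Then $g=1$ by Eq. (15). Along a subsequence, $pt$ either converges or tends to infinity. In the first case the ratio in Eq. (18) tends to one by what we have just proved.

In the second case we use Theorem 2(a). The bounds of Step 1 give uniform integrability, so $T$ and $\sigma$ can be evaluated on the limit process. The mean rescaled delay there is one, so $k\varepsilon T\to1$. Also $r\to1$. The number of children is Poisson with mean $A/2$, where $A$ is a sum of two independent unit exponentials. Hence

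$$\sigma\to\tfrac12\,\mathbb E(A/2)^2=\tfrac34,\qquad P(t)\sim\frac4{3k\varepsilon t}\sim\frac1{3k^2pt}.$$

Eq. (17) gives $F_1(s)\sim4/(3s)$, so the ratio again tends to one. ∎

The function $F_g$ contains both regimes. At $g=0$ it is the one dimensional law $1-(1-e^{-s})^2$. At $g=1$ it passes to the mean field decay $4/(3s)$ on the time scale $1/(4k^2p)$. For $g>1$ it tends to $1-\frac14\big(\sqrt{1+8/g}-1\big)^2$. At $g=4$ this last expression equals $\sqrt3/2$, the static value found for the $k=1$ model of [6].

## 4 Conclusion

We have proved that the SIR model on one dimensional WS networks with $k\ge2$ has mean field DyP spreading exponents for every $p>0$. Its critical line is given exactly by Eq. (5), and it approaches $\lambda_c=1$ with the power $2/[k(k+1)]$ of $p$. The crossover from one dimensional behavior is governed by $4kp/(1-\lambda)^{k(k+1)/2}$ and by the scaling function of Eq. (16). On the critical line, this function gives the survival probability at all times as $p\to0$, including the tail $1/(3k^2pt)$.

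The long time laws are proved with $N\to\infty$ taken first, and those for $I(t)$ and $D(t)$ at fixed $p$. We have not treated their finite size cutoff.
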